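\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Quasisymmetric graphs and surfaces in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
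We study $k$-dimensional surfaces in $\R^n$ that project quasisymmetrically onto a $k$-plane. Every such graph is the image of a plane under a quasiconformal map of $\R^n$. It is uniformly rectifiable when $k\ge2$ and $n\le 2k$, and for all other $k$ and $n$ it can have locally infinite measure. The rectifiability comes from a theorem about arbitrary quasisymmetric embeddings of $\R^k$ into $\R^n$, $k\ge 2$: any $n-k$ coordinates control the differentiability and the Sobolev norm of the others. For $k=2$ we find the sharp upper limit for the Sobolev exponent. As another consequence, the area of a quasisphere in $\R^n$, $n\ge3$, is comparable to the integral of the measures of its sections by a single family of parallel hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a homeomorphism $\eta$ of $[0,\infty)$. An embedding $f$ of one subset of Euclidean space into another is \emph{$\eta$-quasisymmetric} if
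\[
\abs{x-a}\le t\abs{x-b}\qquad\text{implies}\qquad \abs{f(x)-f(a)}\le\eta(t)\abs{f(x)-f(b)}.
\]
Given $1\le k<n$ and $g\colon\R^k\to\R^{n-k}$, put $G(x)=(x,g(x))$. When $G$ is $\eta$-quasisymmetric, $\Gamma=G(\R^k)$ is called a $k$-dimensional \emph{$\eta$-quasisymmetric graph}. Up to a change of $\eta$, this says that the projection of $\Gamma$ onto $\R^k$ is quasisymmetric.

Kovalev and Onninen~\cite{KO} introduced these sets and studied them in the plane; see~\cite{MT} for a recent application. They showed that every Zygmund function has a quasisymmetric graph. An example to keep in mind is the nowhere differentiable function
\begin{equation}\label{weier}
W(x)=\sum_{j\ge0}2^{-j}\bigl(1-\cos (2^{j+1}\pi x)\bigr).
\end{equation}
In~\cite[Remark 1.9]{KO} they noted that only Lipschitz graphs occur when $n<2k$, and proposed to investigate the remaining dimensions, beginning with surfaces in $\R^4$.

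We pursue three aims.
\begin{enumerate}[(I)]
\item Flatten every quasisymmetric graph by a quasiconformal map of the ambient space.
\item Show that for $k\ge2$ the regularity of \emph{any} quasisymmetric embedding of $\R^k$ into $\R^n$ is determined by $n-k$ of its coordinates.
\item Apply (II) to the rectifiability of quasisymmetric graphs and spheres.
\end{enumerate}

Aim (I) requires no restriction on the dimensions or on the distortion.

\begin{theorem}\label{flatten}
Let $1\le k<n$. If $G(x)=(x,g(x))$ is an $\eta$-quasisymmetric embedding of $\R^k$ into $\R^n$, then $G$ extends to a $K$-quasiconformal homeomorphism of $\R^n$, where $K=K(n,\eta)$.
\end{theorem}

For $n=2$ this follows from Tukia's extension theorem~\cite{Tu}, and for small distortion from the work of Tukia and V\"ais\"al\"a~\cite{TV2}. No general extension theorem can be invoked for $n\ge3$, since quasisymmetric cells can be topologically wild~\cite{V2}. The obvious extension $(x,y)\mapsto(x,y+g(x))$ is quasiconformal only if $g$ is Lipschitz.

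The next theorem accomplishes (II). In it we write $f=(u,v)$, where $u$ consists of the first $n-k$ coordinates of $f$ and $v$ of the last $k$. The side length of a cube $Q$ is $\ell(Q)$.

\begin{theorem}\label{main}
Let $2\le k<n$. There is $p_0=p_0(n,\eta)>k$ with the following properties. Suppose $\Omega\subset\R^k$ is open, $f=(u,v)\colon\Omega\to\R^n$ is $\eta$-quasisymmetric, and $1<p<p_0$.
\begin{enumerate}[\upshape(a)]
\item $f$ is differentiable at almost every point at which $u$ is differentiable.
\item If $u\in W^{1,p}_\loc$, then $f\in W^{1,p}_\loc$, and for each cube with $5Q\subset\Omega$
\[
\int_Q\abs{Df}^p\le C\int_{4Q}\abs{Du}^p+C\Bigl(\frac{\diam f(Q)}{\ell(Q)}\Bigr)^p\abs{Q}.
\]
\item If instead $f=(u,v)$ is an $\eta$-quasisymmetric embedding of the sphere $\Sph^k$ and $u\in W^{1,p}(\Sph^k)$, then $f\in W^{1,p}(\Sph^k)$ and
\begin{equation}\label{riesz}
\norm{Df}_{L^p(\Sph^k)}\le C\norm{Du}_{L^p(\Sph^k)}.
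\end{equation}
\end{enumerate}
Here $C=C(n,\eta,p)$.
\end{theorem}

Thus one coordinate function suffices for a hypersurface. Inequality~\eqref{riesz} resembles the theorem of M.~Riesz on conjugate functions, although $f$ is not assumed to satisfy an equation or to extend off the sphere. The conjugate function problem for the boundary values of quasiconformal maps, as opposed to their derivatives, is treated in~\cite{AK,Rz}, and quasiconformal maps with Sobolev boundary values are characterized in~\cite{ABH}. The map $(x,W(x))$ shows that Theorem~\ref{main} is false for $k=1$.

For $u\equiv0$, part (b) is Gehring's higher integrability theorem~\cite{Ge}. When $k=2$, Astala's exponent~\cite{As} turns out to be the correct one in every codimension.

\begin{theorem}\label{sharp}
Let $\Omega\subset\R^2$ be open and let $f=(u,v)\colon\Omega\to\R^{n-2}\times\R^2$ be quasisymmetric. Suppose that
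\begin{equation}\label{dil}
\max_{\abs{\xi}=1}\abs{Df(x)\xi}\le K\min_{\abs{\xi}=1}\abs{Df(x)\xi}
\end{equation}
at almost every point of differentiability. If $u\in W^{1,p}_\loc$ and $1<p<2K/(K-1)$, then $f\in W^{1,p}_\loc$. For every $K>1$ this fails at $p=2K/(K-1)$.
\end{theorem}

Note that \eqref{dil} always holds with $K=\eta(1)$.

We turn to (III). A closed set $\Gamma$ is \emph{Ahlfors $k$-regular} if $\Hd^k(\Gamma\cap B)$ is comparable to $\rho^k$ for all balls $B$ of radius $\rho$ centered on $\Gamma$. It is \emph{uniformly rectifiable}~\cite{DS} if, in addition, a fixed proportion of each $\Gamma\cap B$ is a uniformly bi-Lipschitz image of a subset of $\R^k$.

\begin{theorem}\label{graphs}
Let $\Gamma\subset\R^n$ be the $k$-dimensional $\eta$-quasisymmetric graph of $g$.
\begin{enumerate}[\upshape(a)]
\item If $k\ge2$ and $n\le2k$, then $g\in W^{1,p}_\loc$ for some $p>k$, and $\Gamma$ is Ahlfors $k$-regular and uniformly rectifiable. The exponent and the constants depend only on $k$ and $\eta$.
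\item In all cases the Hausdorff dimension of $\Gamma$ is at most $\max(k,n-k)$. No smaller bound holds for all $\eta$.
\end{enumerate}
Consequently, all $k$-dimensional quasisymmetric graphs in $\R^n$ have locally finite $\Hd^k$-measure if and only if $k\ge2$ and $n\le2k$.
\end{theorem}

In particular, the nonrectifiable curves of~\cite{KO} have no counterpart among surfaces in $\R^4$. Our last result applies to quasisymmetric spheres in general.

\begin{theorem}\label{sections}
Let $2\le k<n$, let $f\colon\Sph^k\to\R^n$ be $\eta$-quasisymmetric, and put $\Sigma=f(\Sph^k)$. Then
\begin{equation}\label{slice}
\frac1C\,\Hd^k(\Sigma)\le\sum_{j=1}^{n-k}\int_\R\Hd^{k-1}(\Sigma\cap\{y_j=t\})\,dt\le C\,\Hd^k(\Sigma)
\end{equation}
with $C=C(n,\eta)$. If the middle term is finite, then $f\in W^{1,k}(\Sph^k)$ and $\Sigma$ is $k$-rectifiable.
\end{theorem}

The right half of \eqref{slice} is Eilenberg's inequality~\cite[2.10.25]{Fe}. The left half says, for instance, that a quasisphere in $\R^3$ has finite area as soon as the lengths of its horizontal sections are integrable. There is no such result for curves. The boundary of $\{0<x<1,\ -1<y<W(x)\}$ is a quasicircle of infinite length which meets almost every vertical line at most twice.

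The rectifiability criteria of~\cite{MV,BGRT,ABT} impose Dini or Carleson conditions on the distortion. Azzam~\cite{Az} characterized, by a Carleson condition on affine approximation, the quasisymmetric images of $\R^k$ that contain big bi-Lipschitz pieces; such images need not have locally finite measure. Theorems~\ref{graphs} and~\ref{sections} involve no condition of these kinds.

\begin{remark}
We do not determine the best $p_0$ for $k\ge3$. Taking $u\equiv0$ shows that it cannot exceed the higher integrability exponent for $\eta$-quasisymmetric maps between domains of $\R^k$.
\end{remark}

\section{Preliminaries}

Balls are closed, and cubes are products of half-open intervals of equal length. For a cube $Q$ we denote by $\lambda Q$ its concentric dilate and by $\cD(Q)$ the family of its dyadic subcubes, $Q$ included. Lebesgue measure is $\abs{\cdot}$, and $\cM$ is the uncentered maximal operator over cubes. Unless otherwise indicated, the positive constants $C$ and $c$ depend only on $n$, $\eta$ and the exponents at hand.

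If $f$ is $\eta$-quasisymmetric, $A\subset B$, and $0<\diam A\le\diam B<\infty$, then \cite[Proposition 10.8]{He}
\begin{equation}\label{diam}
\frac{1}{2\eta(\diam B/\diam A)}\le\frac{\diam f(A)}{\diam f(B)}\le\eta\Bigl(\frac{2\diam A}{\diam B}\Bigr).
\end{equation}
Four other known results are recorded here in the form we need.

\begin{theorem}\label{power}\cite{TV1}, \cite[Chapter 11]{He}
An $\eta$-quasisymmetric embedding of a connected set is also quasisymmetric with respect to $C\max(t^\beta,t^{1/\beta})$, where $C,\beta\ge1$ depend only on $\eta$.
\end{theorem}

\begin{theorem}\label{compact}\cite[\S\S19--21, 37]{V1}
If a sequence of $K$-quasiconformal homeomorphisms of $\R^n$ converges at two points to distinct finite limits, then a subsequence converges locally uniformly to a $K$-quasiconformal homeomorphism of $\R^n$.
\end{theorem}

\begin{theorem}\label{stepanov}\cite[3.1.9]{Fe}, \cite{Ha}
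Suppose $f$ is continuous on a cube $Q$ and $\abs{f(x)-f(y)}\le w(x)\abs{x-y}$ for distinct $x,y\in Q$, where $w\colon Q\to[0,\infty]$ is measurable. Then $f$ is differentiable a.e.\ on $\{w<\infty\}$. If $w\in L^p(Q)$ with $1<p<\infty$, then $f\in W^{1,p}$ in the interior of $Q$ and $\abs{Df}\le Cw$ a.e.
\end{theorem}

\begin{theorem}\label{astala}\cite{As,AIS}
Let $Q\subset\C$ be a unit square. Suppose $V\in W^{1,2}$ satisfies $\abs{V_{\bar z}}\le\frac{K-1}{K+1}\abs{V_z}$ a.e.\ in the interior of $3Q$. Then
\[
\norm{DV}_{L^q(Q)}\le C(K,q)\norm{DV}_{L^2(3Q)},\qquad 2\le q<\frac{2K}{K-1}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{flatten}}

We compress the graph vertically in infinitely many steps. Where the graph is steep, a step is close to a dilation; where it is nearly horizontal, a step is close to a translation. The main task is to extend the steps to $\R^n$ so that no point stays long between these two regimes. Our use of horizontal corrections followed by vertical ones was suggested by Klee's trick in topology~\cite{Kl}.

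Write points of $\R^k\times\R^{n-k}$ as $z=(a,b)$, and let $Pz=(0,b)$. For $0<t\le1$ set $G_t(x)=(x,tg(x))$ and $\Gamma_t=G_t(\R^k)$. Since
\[
\abs{G_t(x)-G_t(y)}^2=(1-t^2)\abs{x-y}^2+t^2\abs{G(x)-G(y)}^2,
\]
the maps $G_t$ are uniformly quasisymmetric. We may assume that all of them are $\eta$-quasisymmetric with $\eta$ of the form given by Theorem~\ref{power}. For a ball $B=B(x,r)\subset\R^k$ define
\[
\omega(B)=\max_{y\in B}\abs{G(y)-G(x)},\qquad \rho_t(B)=r+t\omega(B).
\]
Then $\frac12\rho_t(B)\le\max_B\abs{G_t-G_t(x)}\le\rho_t(B)$.

\begin{lemma}\label{balls}
Let $B=B(x,r)$ and $B'=B(x',r')$ with $r>0$, $r'\ge0$, and let $L\ge1$. Each of the inequalities
\begin{align}
r'+\abs{x-x'}&\le Lr,\label{b1}\\
\omega(B')+\abs{G(x)-G(x')}&\le L\omega(B),\label{b2}\\
\rho_t(B')+\abs{G_t(x)-G_t(x')}&\le L\rho_t(B)\label{b3}
\end{align}
implies the other two with $CL^\gamma$ in place of $L$, where $\gamma=\beta^2$.
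\end{lemma}

\begin{proof}
Let $h$ be $G$ or $G_t$, and let $m=\max_B\abs{h-h(x)}$, $m'=\max_{B'}\abs{h-h(x')}$. If \eqref{b1} holds, then $B'\subset B(x,Lr)$, so $m'+\abs{h(x)-h(x')}\le3\eta(L)m$.

Conversely, suppose $m'+\abs{h(x)-h(x')}\le Lm$. Take $y\in B'$ with $\abs{y-x}=r'+\abs{x-x'}$; we may assume $\abs{y-x}>r$. Then
\[
m\le\eta\Bigl(\frac r{\abs{y-x}}\Bigr)\abs{h(y)-h(x)}\le C\Bigl(\frac r{\abs{y-x}}\Bigr)^{1/\beta}Lm,
\]
whence $\abs{y-x}\le CL^\beta r$.
\end{proof}

Let $z\notin\Gamma_t$ and $\delta=\delta_t(z)=\dist(z,\Gamma_t)$. Choose a point $G_t(x)$ nearest to $z$, and let $B=B(x,r)$ be the ball with $\rho_t(B)=\delta$. We call $B$ the \emph{shadow} of $z$ and $S=S_t(z)=t\omega(B)/r$ the \emph{slope} at $z$. Thus
\begin{equation}\label{shadow}
r=\frac{\delta}{1+S},\qquad \omega(B)=\frac\delta t\cdot\frac{S}{1+S}.
\end{equation}
Lemma~\ref{balls} has two consequences, with $C_L=C(n,\eta,L)$. First, if $\zeta\in\Gamma_t$ and $\abs{\zeta-z}\le L\delta$, the case $r'=0$ gives
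\begin{equation}\label{thin}
\abs{(I-P)(\zeta-G_t(x))}\le C_L\,\delta/S,\qquad \abs{P(\zeta-G_t(x))}\le C_L\,\delta S.
\end{equation}
Second, if $\delta/L\le\rho_t(B')\le L\delta$ and $\abs{G_t(x')-z}\le L\delta$, we can apply the lemma in both directions to get
\begin{equation}\label{harnack}
C_L^{-1}S\le t\omega(B')/r'\le C_LS.
\end{equation}

Take a locally finite smooth Whitney partition of unity $\{\varphi_i\}$ on $\R^n\setminus\Gamma_t$ \cite[Chapter VI]{St}. The supports have bounded overlap, and there are points $z_i\notin\Gamma_t$ such that on the support of $\varphi_i$
\[
C^{-1}\le\delta_t(z)/\delta_t(z_i)\le C,\qquad\abs{z-z_i}\le C\delta_t(z),\qquad\abs{\nabla\varphi_i(z)}\le C/\delta_t(z).
\]
By \eqref{harnack}, $S_t(z)$ is comparable to $S_t(z_i)$ there. Let $\zeta_i\in\Gamma_t$ be the chosen point nearest to $z_i$. With a parameter $\Lambda>1$ to be fixed later, put
\[
A_i=\begin{cases}I&\text{if }S_t(z_i)>\Lambda,\\ P&\text{if }1/\Lambda\le S_t(z_i)\le\Lambda,\\ 0&\text{if }S_t(z_i)<1/\Lambda,\end{cases}
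\]
and
\begin{equation}\label{field}
V_t(z)=Pz+\sum_i\varphi_i(z)(A_i-P)(z-\zeta_i),\qquad z\in\R^n.
\end{equation}
Throughout this section the constants $C$ are independent of $t$ and $\Lambda$.

The sum in \eqref{field} is bounded by $C\dist(z,\Gamma_t)$, and its derivative is bounded by $C$ off $\Gamma_t$. Hence $V_t$ is $C_0$-Lipschitz on $\R^n$ for some $C_0=C_0(n)\ge1$. Set $\tau=1/(2C_0)$, $\theta=1-\tau$, and
\[
F_t(z)=z-\tau V_t(z).
\]
This is a sense-preserving homeomorphism of $\R^n$, smooth off $\Gamma_t$, and
\begin{equation}\label{bilip}
\tfrac12\abs{z-z'}\le\abs{F_t(z)-F_t(z')}\le\tfrac32\abs{z-z'},\qquad F_t\circ G_t=G_{\theta t}.
\end{equation}

\begin{lemma}\label{step}
Let $z\notin\Gamma_t$ have distance $\delta$ and slope $S$. Let $\delta^+$ and $S^+$ be the distance and slope of $F_t(z)$ relative to $\Gamma_{\theta t}$. Then
\begin{enumerate}[\upshape(i)]
\item $C^{-1}S\le S^+\le CS$;
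\item $(\theta-C/\Lambda)\delta\le\delta^+\le(1+C/\Lambda)\delta$;
\item $\abs{(I-P)(F_t(z)-z)}\le C\delta$, and $PF_t(z)=\theta Pz$ if $S\ge C/\Lambda$;
\item the ratio of the extreme singular values of $DF_t(z)$ is at most $1+C\Lambda\min(S,1/S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'=B(x',r')$ be the shadow of $F_t(z)$. By \eqref{bilip} we have $\delta/2\le\delta^+\le3\delta/2$ and $\abs{G_t(x')-z}\le3\delta$. Also $\delta^+\le\rho_t(B')\le2\delta^+$, because $\theta\ge1/2$. So (i) follows from \eqref{harnack}.

For $\zeta\in\Gamma_t$ with $\abs{\zeta-z}\le3\delta$, write
\[
V_t(z)-V_t(\zeta)=A(z-\zeta)+\sum_i\varphi_i(z)(A_i-P)(\zeta-\zeta_i),\qquad A=\sum_i\varphi_i(z)A_i.
\]
By \eqref{thin} at the points $z_i$ and the choice of $A_i$, each vector $(A_i-P)(\zeta-\zeta_i)$ that occurs has length at most $C\delta/\Lambda$. The matrix $I-\tau A$ is symmetric with eigenvalues in $[\theta,1]$. Therefore
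\[
\theta\abs{z-\zeta}-C\delta/\Lambda\le\abs{F_t(z)-F_t(\zeta)}\le\abs{z-\zeta}+C\delta/\Lambda.
\]
We obtain (ii) by taking $\zeta=G_t(x')$ on the left and the point $\zeta=G_t(x)$ nearest to $z$ on the right.

The first claim in (iii) is immediate from \eqref{field}. If $S\ge C/\Lambda$, then each $A_i$ with $\varphi_i(z)\ne0$ is $I$ or $P$. Hence $PV_t(z)=Pz$, which is the second claim.

If $S>C\Lambda$, all $A_i$ that occur near $z$ equal $I$. Since $\sum\nabla\varphi_i=0$,
\[
DV_t(z)-I=-\sum_i(I-P)(\zeta_i-G_t(x))\otimes\nabla\varphi_i(z),
\]
which has norm at most $C/S$ by \eqref{thin}. If $S<1/(C\Lambda)$, then $V_t=\sum\varphi_iP\zeta_i$ near $z$, and in the same way $\abs{DV_t(z)}\le CS$. Thus in these two cases $DF_t(z)$ is within $C\min(S,1/S)$ of a scalar matrix. Its singular values always lie in $[1/2,3/2]$. This gives (iv) in both cases, and in the intermediate range as well.
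\end{proof}

Put $t_j=\theta^j$ and $\Phi_j=F_{t_{j-1}}\circ\dots\circ F_{t_0}$, with $\Phi_0$ the identity. Then $\Phi_j\circ G=G_{t_j}$. For a fixed $z\notin\Gamma$, let $\delta_j$ and $S_j$ be the distance and slope of $\Phi_j(z)$ relative to $\Gamma_{t_j}$.

\begin{lemma}\label{halve}
There are $N$ and $\Lambda$, depending only on $n$ and $\eta$, such that $S_{j+N}\le S_j/2$ for all $z\notin\Gamma$ and $j\ge0$.
\end{lemma}

Let us first deduce the theorem. By the lemma, the sum of $\min(S_j,1/S_j)$ over a residue class modulo $N$ is at most $4$. By Lemma~\ref{step}(iv) and the chain rule, the ratio of the extreme singular values of $D\Phi_j(z)$ is at most $\exp(4C\Lambda N)$. Since $\Phi_j$ is bi-Lipschitz and $\Gamma$ has measure zero, the maps $\Phi_j$ are $K$-quasiconformal with $K=K(n,\eta)$. Moreover, $\Phi_j(G(x))\to(x,0)$ for every $x$. Theorem~\ref{compact} provides a quasiconformal subsequential limit $\Phi$, and $\Phi^{-1}$ is the required extension. \qed

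\begin{proof}[Proof of Lemma~\ref{halve}]
Given $N$, parts (i) and (ii) of Lemma~\ref{step} allow us to choose $\Lambda$ so large that for $j\le i\le j+N$
\begin{equation}\label{block}
\tfrac12\theta^{i-j}\delta_j\le\delta_i\le2\delta_j,
\end{equation}
and so that $S_j>1$ forces all these $S_i$ to exceed the threshold $C/\Lambda$ in (iii). The constants below do not depend on $N$.

Let $t,(a,b),\delta,S$, $B=B(x,r)$ and $\omega=\omega(B)$ be the time, position, distance, slope, shadow and oscillation at step $j$. Use primes for step $j+N$, so that $t'=\theta^Nt$. Suppose $S'>S/2$. Then \eqref{shadow} and \eqref{block} give
\begin{equation}\label{oneside}
r'\le4r,\qquad\omega\le4\omega'.
\end{equation}
From Lemma~\ref{step}(iii) and \eqref{block} we also have
\begin{equation}\label{drift}
\abs{x-x'}\le\delta+\abs{a-a'}+\delta'\le CN\delta.
\end{equation}

\textbf{Case 1: $S\le1$.} Here $\delta\le2r$, so \eqref{b1} holds with $L=CN$. By Lemma~\ref{balls},
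\[
\omega'+\abs{G(x)-G(x')}\le CN^\gamma\omega.
\]
As $\omega\le4\omega'$, inequality \eqref{b2} then holds with $B$ and $B'$ interchanged and $L=CN^\gamma$. Hence $r\le CN^{\gamma^2}r'$.

\textbf{Case 2: $S>1$.} Now $b'/t'=b/t$ by Lemma~\ref{step}(iii). Since $\delta/t\le2\omega\le8\omega'$ and $\delta'/t'\le3\omega'$,
\[
\abs{g(x)-g(x')}\le\abs{g(x)-b/t}+\abs{b'/t'-g(x')}\le11\omega'.
\]
Also $\abs{x-x'}\le CN\omega'$ by \eqref{drift}. Thus \eqref{b2} holds with $B$ and $B'$ interchanged and $L=CN$, and so
\[
r+\abs{x-x'}\le CN^\gamma r'.
\]
As $r'\le4r$, inequality \eqref{b1} holds with $L=CN^\gamma$. Hence $\omega'\le CN^{\gamma^2}\omega$.

In either case
\[
\frac12<\frac{S'}S=\theta^N\,\frac{\omega'}{\omega}\,\frac r{r'}\le C\theta^NN^{\gamma+\gamma^2}.
\]
This is impossible once $N=N(n,\eta)$ is large.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

For later use we begin with any $k\ge1$ and any $\eta$-quasisymmetric map $f=(u,v)\colon\Omega\to\R^{n-m}\times\R^m$. All cubes $Q$ under consideration satisfy $5Q\subset\Omega$. Set
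\[
d(Q)=\diam f(Q),\qquad s(Q)=d(Q)/\ell(Q).
\]
Note that $d(Q)^k=s(Q)^k\abs Q$. By \eqref{diam} there is $c_0\in(0,1)$ such that
\begin{equation}\label{child}
c_0s(Q)\le s(R)\le2s(Q)\qquad\text{if $R$ is a dyadic child of $Q$.}
\end{equation}

\begin{definition}
A cube $Q$ is \emph{flat} if $\abs{u(x)-u(y)}\le\frac12\abs{f(x)-f(y)}$ for all $x,y\in\overline{3Q}$ with $\abs{x-y}\ge\ell(Q)/4$. The family $\cF(Q)$ consists of those $R\in\cD(Q)$ for which every $R'\in\cD(Q)$ with $R'\supsetneq R$ is flat.
\end{definition}

Always $Q\in\cF(Q)$, and members of $\cF(Q)$ need not be flat themselves. If $R\in\cF(Q)$, then $\cF(R)=\cF(Q)\cap\cD(R)$.

\begin{lemma}\label{nonflat}
If $Q$ is not flat, there are balls $B_1,B_2\subset4Q$ of radius $c\ell(Q)$ such that $\abs{u(y_1)-u(y_2)}\ge c\,d(Q)$ for all $y_i\in B_i$. If in addition $u\in W^{1,1}_\loc$, then
\begin{equation}\label{poinc}
s(Q)\le\frac C{\abs Q}\int_{4Q}\abs{Du}.
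\end{equation}
\end{lemma}

\begin{proof}
Let $x_1,x_2$ be points that violate flatness. The left half of \eqref{diam} gives $\abs{u(x_1)-u(x_2)}\ge c'\diam f(4Q)$. By the right half, the balls $B_i=B(x_i,c\ell(Q))$ satisfy $\diam f(B_i)\le\frac{c'}3\diam f(4Q)$ when $c$ is small. This proves the first claim. The second follows from it and the Poincar\'e inequality on $4Q$.
\end{proof}

\begin{lemma}\label{lenvol}
There are constants $0<c_1<1<C_1$ such that
\begin{equation}\label{length}
\sum s(R)\abs R\ge c_1s(Q)\abs Q
\end{equation}
for every finite partition of $Q$ into cubes $R\in\cD(Q)$, and
\begin{equation}\label{volume}
\sum d(R)^m\le C_1d(Q)^m
\end{equation}
for every disjoint family of cubes $R\in\cF(Q)$.
\end{lemma}

\begin{proof}
Consider a segment that crosses $Q$ parallel to the first axis. By \eqref{diam} the images of its endpoints are at least $c_1d(Q)$ apart. So the sum of $d(R)$ over the cubes of the partition that meet the segment is at least $c_1d(Q)$. Integration over all such segments gives \eqref{length}.

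For \eqref{volume}, let $R$ and $R'$ be distinct members of the family, with centers $x$ and $x'$. Let $R^*$ be the smallest cube in $\cD(Q)$ such that $R^*\supsetneq R$ and $x'\in3R^*$. It is flat, and $\abs{x-x'}\ge\ell(R^*)/4$. Indeed, if $R^*$ is the parent of $R$, this holds because $x'\notin R$. Otherwise $x'$ lies outside the triple of the child of $R^*$ that contains $R$. Therefore
\[
\abs{v(x)-v(x')}\ge\tfrac12\abs{f(x)-f(x')}.
\]
Since $\abs{x-x'}\ge\ell(R)/2$, we have $d(R)\le2\eta(\sqrt k)\abs{f(x)-f(x')}$, and the same is true of $d(R')$. Hence for small $c$ the balls $B(v(x),c\,d(R))\subset\R^m$ are pairwise disjoint. They lie in a ball of radius $2d(Q)$, and comparison of volumes gives \eqref{volume}.
\end{proof}

For the rest of this section $m=k\ge2$. Then \eqref{length} and \eqref{volume} together act as a reverse H\"older inequality. The next lemma is a stopping-time version of Gehring's argument~\cite{Ge}. It is related to Semmes's theorem on quasisymmetric maps between subsets of $\R^k$; see~\cite{Se,Az}. We prove it at the end of the section.

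\begin{lemma}\label{tails}
There are $p_0>k$ and $\alpha>0$, depending only on $k$ and $\eta$, such that for all $T\ge1$
\begin{align}
\Bigl|\bigcup\{R\in\cF(Q)\colon s(R)\ge Ts(Q)\}\Bigr|&\le CT^{-p_0}\abs Q,\label{up}\\
\Bigl|\bigcup\{R\in\cF(Q)\colon s(R)\le s(Q)/T\}\Bigr|&\le CT^{-\alpha}\abs Q.\label{down}
\end{align}
\end{lemma}

Fix a cube $Q_0$. For $x\in Q_0$ let $s^*(x)$ be the supremum of $s(Q)$ over all $Q\in\cD(Q_0)$ containing $x$. Let $h(x)$ be the same supremum restricted to cubes that are not flat, with $h(x)=0$ if there are none. Given distinct $x,y\in Q_0$, there is $Q\in\cD(Q_0)$ with $x\in Q$ and $\ell(Q)\le\abs{x-y}\le2\sqrt k\,\ell(Q)$. Quasisymmetry gives
\begin{equation}\label{point}
c\,s(Q)\le\frac{\abs{f(x)-f(y)}}{\abs{x-y}}\le Cs(Q)\le Cs^*(x).
\end{equation}

We compare $s^*$ with $h$ by a good-$\lambda$ inequality in the sense of Burkholder and Gundy~\cite{BG}: for $\lambda\ge s(Q_0)$, $T\ge2$ and $M\ge1$,
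\begin{equation}\label{good}
\abs{\{s^*>T\lambda,\ h\le\lambda/M\}}\le C(T^{-p_0}+M^{-\alpha})\,\abs{\{s^*>\lambda\}}.
\end{equation}
To see this, write $\{s^*>\lambda\}$ as the disjoint union of the maximal cubes $Q\in\cD(Q_0)$ with $s(Q)>\lambda$. By \eqref{child} they satisfy $s(Q)\le2\lambda$. Let $x\in Q$ belong to the set on the left of \eqref{good}. Then $x\in R$ for some $R\in\cD(Q)$ with $s(R)>Ts(Q)/2$. If $R\in\cF(Q)$, the point $x$ is accounted for by \eqref{up}. If not, let $R'$ be the largest nonflat dyadic cube with $R\subset R'\subset Q$. Then $R'\in\cF(Q)$ and $s(R')\le h(x)\le s(Q)/M$, so $x$ is accounted for by \eqref{down}. Summation over $Q$ proves \eqref{good}.

For any $L$, $T$ and $M$, the set $\{s^*=\infty,\ h\le L\}$ is contained in the set on the left of \eqref{good} once $\lambda$ is large. It is therefore a null set. By Lemma~\ref{nonflat}, $h$ is finite wherever $u$ is differentiable. Part (a) now follows from \eqref{point} and Theorem~\ref{stepanov}.

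Next let $1<p<p_0$. Choose $T$, and then $M$, so that the coefficient on the right of \eqref{good} is at most $\frac12T^{-p}$. Multiply by $p\lambda^{p-1}$ and integrate over $0<\lambda<L$, using the trivial bound $\abs{Q_0}$ for $\lambda<s(Q_0)$. The result is
\[
T^{-p}\int_{Q_0}\min(s^*,TL)^p\le\frac{T^{-p}}2\int_{Q_0}\min(s^*,L)^p+M^p\int_{Q_0}h^p+s(Q_0)^p\abs{Q_0}.
\]
We absorb the first term on the right and let $L\to\infty$:
\begin{equation}\label{Lp}
\int_{Q_0}(s^*)^p\le C\int_{Q_0}h^p+Cs(Q_0)^p\abs{Q_0}.
\end{equation}
If $u\in W^{1,p}_\loc$, then $h\le C\cM(\abs{Du}\chi_{4Q_0})$ by \eqref{poinc}, and the maximal theorem gives
\begin{equation}\label{Lp2}
\int_{Q_0}(s^*)^p\le C\int_{4Q_0}\abs{Du}^p+Cs(Q_0)^p\abs{Q_0}.
\end{equation}
Together with \eqref{point} and Theorem~\ref{stepanov}, this proves (b).

For (c), fix finitely many smooth bi-Lipschitz charts from the interior of $6Q_0$ into $\Sph^k$ such that the images of the interior of $Q_0$ cover the sphere. Passing to a chart changes $\eta$ in a way that depends only on $k$, and we decrease $p_0$ accordingly. Part (b) gives $\norm{Df}_p\le C\norm{Du}_p+C\diam f(\Sph^k)$. By the Borsuk--Ulam theorem, $v(x)=v(-x)$ for some $x\in\Sph^k$. For this $x$,
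\[
\abs{u(x)-u(-x)}=\abs{f(x)-f(-x)}\ge c\diam f(\Sph^k).
\]
As in Lemma~\ref{nonflat}, the lower bound persists, with a smaller constant, on two caps of radius $c$ about $\pm x$. The Poincar\'e inequality on the sphere yields
\begin{equation}\label{BU}
\diam f(\Sph^k)\le C\norm{Du}_{L^1(\Sph^k)},
\end{equation}
and (c) follows. \qed

\begin{proof}[Proof of Lemma~\ref{tails}]
It suffices to consider cubes of side at least $2^{-N}\ell(Q)$, provided the estimates do not depend on $N$. Call a member of the truncated family $\cF(Q)$ \emph{terminal} if it is not flat or has side $2^{-N}\ell(Q)$. Every member of $\cF(Q)$ is the disjoint union of the terminal cubes that it contains. Put $\sigma=c_1/2$.

\textbf{Step 1: proof of \eqref{up}.} Because $k>1$, we can choose $A>2$ with $C_1(A/2)^{1-k}\le\sigma$. For $i\ge0$ let $\mathcal E_i$ consist of the maximal $R\in\cF(Q)$ with $s(R)\ge A^is(Q)$, and let $E_i$ be their union. These cubes satisfy $s(R)\le2A^is(Q)$ by \eqref{child}.

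Fix $R\in\mathcal E_i$. It is partitioned by the cubes $R'\in\mathcal E_{i+1}$ inside it and the terminal cubes $J\subset R\setminus E_{i+1}$. Since $s(R')\ge As(R)/2$, inequality \eqref{volume} gives
\[
\sum_{R'}s(R')\abs{R'}\le\bigl(As(R)/2\bigr)^{1-k}\sum_{R'}d(R')^k\le\sigma s(R)\abs R.
\]
By \eqref{length}, $\sum_Js(J)\abs J\ge\sigma s(R)\abs R$. H\"older's inequality turns this into
\[
\sum_Jd(J)^k\ge\sigma^kd(R)^k.
\]
Let $a_i$ be the sum of $d(R)^k$ over $\mathcal E_i$, and $b_i$ the sum of $d(J)^k$ over all terminal cubes in $E_i$. We have just shown that $\sigma^ka_i\le b_i-b_{i+1}$, while $b_i\le C_1a_i$ by \eqref{volume}. Hence $b_{i+1}\le\kappa b_i$ with $\kappa=1-\sigma^k/C_1$, and so $a_i\le C\kappa^id(Q)^k$. It follows that
\[
\abs{E_i}\le\frac{a_i}{(A^is(Q))^k}\le C(\kappa A^{-k})^i\abs Q.
\]
This is \eqref{up}, with $p_0>k$ defined by $A^{-p_0}=\kappa A^{-k}$.

\textbf{Step 2: proof of \eqref{down}.} Let $\mathcal L$ consist of the maximal $R\in\cF(Q)$ with $s(R)\le\sigma s(Q)$. These cubes and the terminal cubes $J$ outside their union partition $Q$. By \eqref{length}, H\"older's inequality and \eqref{volume},
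\[
\sigma s(Q)\abs Q\le\sum_Js(J)\abs J\le\bigl(C_1s(Q)^k\abs Q\bigr)^{1/k}\Bigl(\sum_J\abs J\Bigr)^{1-1/k}.
\]
Using $k>1$ again, we conclude that $\mathcal L$ covers a set of measure at most $(1-c)\abs Q$.

Each $R\in\mathcal L$ has $s(R)\ge c_0\sigma s(Q)$ by \eqref{child}. Thus a cube $R'\in\cF(Q)$ with $s(R')\le(c_0\sigma)^js(Q)$, $j\ge1$, belongs to $\cF(R)$ for some $R\in\mathcal L$ and satisfies $s(R')\le(c_0\sigma)^{j-1}s(R)$. By induction on $j$, such cubes cover a set of measure at most $(1-c)^j\abs Q$. This proves \eqref{down}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

The last assertion is shown by $f(z)=(z,z\abs z^{1/K-1})\in\C\times\C$. Both components are quasisymmetric and $K$-quasiconformal, so $f$ is quasisymmetric and satisfies \eqref{dil}. But $\abs{Df}^{2K/(K-1)}$ is not integrable near $0$. Replacing the first component by $0$ gives an example for every $n\ge3$.

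In view of Theorem~\ref{main}, we may assume $p>2$ in the main assertion. Choose exponents
\[
2<r<\min(p,p_0),\qquad p<q<2K/(K-1).
\]
Then $f\in W^{1,r}_\loc$, and $f$ is differentiable a.e. Constants may now depend on $K$. We improve \eqref{good} by comparing $v$ with a quasiregular map, following the scheme of Caffarelli and Peral~\cite{CP}.

\begin{lemma}\label{approx}
For every $T\ge1$ there is $\varepsilon>0$ with the following property. If $10Q\subset\Omega$ and
\[
\frac1{\abs{6Q}}\int_{6Q}\abs{Du}^r\le\varepsilon^rs(Q)^r,
\]
then the squares $R\in\cD(Q)$ with $s(R)>Ts(Q)$ cover a set of measure at most $CT^{-q}\abs Q$. The constant $C$ does not depend on $T$.
\end{lemma}

Granting this, fix $Q_0$ with $10Q_0\subset\Omega$ and let $H=\cM(\abs{Du}^r\chi_{6Q_0})^{1/r}$. This function is in $L^p$. The lemma applies to each maximal square in the proof of \eqref{good} that contains a point where $H\le\varepsilon\lambda$. Hence
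\[
\abs{\{s^*>2T\lambda,\ H\le\varepsilon\lambda\}}\le CT^{-q}\abs{\{s^*>\lambda\}},\qquad\lambda\ge s(Q_0).
\]
Since $q>p$, the integration that led to \eqref{Lp} shows that $s^*\in L^p(Q_0)$. Therefore $f\in W^{1,p}_\loc$. \qed

\begin{proof}[Proof of Lemma~\ref{approx}]
Normalize so that $\ell(Q)=s(Q)=1$, and write $o(1)$ for quantities that tend to $0$ with $\varepsilon$, uniformly in $Q$. The square $3Q$ consists of nine unit squares $Q_i$, with $c\le s(Q_i)\le C$ and $4Q_i\subset6Q$. For small $\varepsilon$ all $Q_i$ are flat, by \eqref{poinc}. Theorem~\ref{main}(b) gives
\begin{equation}\label{Lr}
\norm{Df}_{L^r(3Q)}\le C.
\end{equation}

Let $E$ be the set of points of $3Q$ that lie in no nonflat square of $\bigcup_i\cD(Q_i)$. If $x\in Q_i\setminus E$, the largest nonflat $R\in\cD(Q_i)$ containing $x$ belongs to $\cF(Q_i)$. Either $s(R)\le\sqrt\varepsilon$, or $\cM(\abs{Du}\chi_{6Q})(x)\ge c\sqrt\varepsilon$ by \eqref{poinc}. From \eqref{down} and the weak type inequality for $\cM$ we get
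\begin{equation}\label{small}
\abs{3Q\setminus E}=o(1).
\end{equation}

The Jacobian $J_v$ does not change sign on $E$. Indeed, if $R$ is flat, $x\in\overline R$ and $\ell(R)/2\le\rho\le\ell(R)$, then the loop $\phi\mapsto v(x+\rho e^{i\phi})-v(x)$ avoids $0$. Its winding number $w(R)$ is independent of $x$ and $\rho$. A flat square shares an admissible pair $(x,\rho)$ with each flat child and with each adjacent flat square of the same size. So $w$ takes a single value on the squares of $\bigcup_i\cD(Q_i)$ that meet $E$. At a point $x\in E$ where $v$ is differentiable and $J_v(x)\ne0$, this value is $\sgn J_v(x)$. Replacing $v$ by $\bar v$ if necessary, we may assume $J_v\ge0$ a.e.\ on $E$.

The singular values of $Dv$ on $E$ are then $\abs{v_z}\pm\abs{v_{\bar z}}$, and \eqref{dil} implies
\[
\abs{v_z}+\abs{v_{\bar z}}\le K\bigl(\abs{v_z}-\abs{v_{\bar z}}+\abs{Du}\bigr)\qquad\text{a.e.\ on }E.
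\]
Consequently $v_{\bar z}=\mu v_z+e$ a.e.\ in $3Q$, with measurable $\mu$ and $e$ such that
\[
\abs\mu\le\frac{K-1}{K+1},\qquad\abs e\le\abs{Du}+\abs{Df}\chi_{3Q\setminus E}.
\]
Since $r>2$, \eqref{Lr} and \eqref{small} show that $\norm e_{L^2(3Q)}=o(1)$.

Extend $\mu$ and $e$ by zero. The Beurling transform $\mathcal S$ is an isometry of $L^2(\C)$, so $(I-\mu\mathcal S)^{-1}e$ is defined. It vanishes outside $3Q$, and its Cauchy transform $U$ satisfies $U_{\bar z}=\mu U_z+e$ and $\norm{DU}_2=o(1)$. Theorem~\ref{astala} applies to $V=v-U$. Thus
\[
\abs{Df}\le\abs{DV}+\abs{DU}+\abs{Du},
\]
where the first term is bounded in $L^q(Q)$ and the other two are $o(1)$ in $L^2(Q)$.

Integrating $\abs{Df}$ along the segments used for \eqref{length}, we find that $s(R)\le C\abs R^{-1}\int_R\abs{Df}$ for every $R\in\cD(Q)$. By the dyadic maximal theorem, the squares with $s(R)>T$ cover a set of measure at most $CT^{-q}+o(1)$. It remains to choose $\varepsilon$ small.
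\end{proof}

\section{Rectifiability and dimension of graphs}

We return to the notation of Section~\ref{secmain}. Covering $f(Q)$ by the images of small dyadic cubes of equal size gives
\begin{equation}\label{area}
\Hd^k(f(Q))\le C\int_Q(s^*)^k,\qquad Q\in\cD(Q_0).
\end{equation}
By summation the same holds for open subsets of $Q_0$. Hence, if $s^*\in L^k(Q_0)$, then $f$ takes null subsets of the interior of $Q_0$ to $\Hd^k$-null sets. By \eqref{point} it is Lipschitz on each set $\{s^*\le L\}$, so the image of the interior of $Q_0$ is then $k$-rectifiable.

\begin{proof}[Proof of Theorem~\ref{graphs}]
Take $f=G$, $u(x)=x$ and $v=g$. Every cube has $s(Q)\ge1$, and Lemma~\ref{nonflat} shows that
\begin{equation}\label{bounded}
s(Q)\le C\qquad\text{if $Q$ is not flat.}
\end{equation}

(a) By appending zero coordinates to $g$ we may assume $n=2k$. From \eqref{bounded} and \eqref{Lp},
\begin{equation}\label{RH}
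\int_{Q_0}(s^*)^p\le Cs(Q_0)^p\abs{Q_0},\qquad 1<p<p_0,
\end{equation}
for every cube $Q_0\subset\R^k$. So $g\in W^{1,p}_\loc$ for these $p$, and $\Hd^k(G(Q_0))\le Cd(Q_0)^k$ by \eqref{area}.

With $p=k$, inequality \eqref{RH} also shows that \eqref{volume} holds, with a larger constant, for \emph{all} disjoint families of dyadic subcubes. The proof of Lemma~\ref{tails} used flatness only through \eqref{volume}. Its conclusions therefore hold with $\cD(Q_0)$ in place of $\cF(Q_0)$, possibly with other exponents. Consequently there is $T=T(k,\eta)$ such that
\[
E=\{x\in Q_0\colon T^{-1}\le s(R)/s(Q_0)\le T\text{ whenever }x\in R\in\cD(Q_0)\}
\]
has measure at least $\abs{Q_0}/2$. By \eqref{point}, $G(E)$ is a $C$-bi-Lipschitz image of the dilated set $s(Q_0)E$, whose measure is at least $d(Q_0)^k/2$.

Given a ball $B=B(G(x),\rho)$, choose $Q_0$ centered at $x$ with $d(Q_0)=\rho$. Quasisymmetry gives
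\[
G(Q_0)\subset\Gamma\cap B\subset G(AQ_0),\qquad d(AQ_0)\le C\rho,
\]
with $A=A(k,\eta)$. Ahlfors regularity and uniform rectifiability follow.

(b) Let $m=n-k$, and take a real number $q$ with $q>k$ and $q\ge m$. Partition a cube $Q_0$ into dyadic cubes $R$ of equal size. Assign to each $R$ the largest $Q\in\cD(Q_0)$ with $R\in\cF(Q)$. By \eqref{volume}, the cubes assigned to $Q$ satisfy $\sum d(R)^q\le C_1d(Q)^q$. If $Q\ne Q_0$, then its parent is not flat, and $d(Q)\le C\ell(Q)$ by \eqref{bounded}. Therefore
\[
\sum_Rd(R)^q\le Cd(Q_0)^q+C\sum_{Q\in\cD(Q_0)}\ell(Q)^q.
\]
The right side is finite and independent of the partition. Hence $\Hd^q(G(Q_0))<\infty$, which proves the dimension bound.

The bound is trivially attained when $m\le k$. Let $m>k$ and $\varepsilon>0$. Bishop~\cite[Theorem 1.1]{Bi} proved that any compact subset of $\R^m$ of positive dimension is carried onto a set of dimension greater than $m-\varepsilon$ by some quasisymmetric map of $\R^m$. Apply this to $[0,1]^k\subset\R^m$, and let $g$ be the restriction of that map to $\R^k$. Then $G$ is quasisymmetric because both of its components are. Its image projects onto $g(\R^k)$, and so has dimension greater than $m-\varepsilon$.

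These examples, together with the graph of \eqref{weier} when $k=1$, give the final assertion of the theorem.
\end{proof}

\section{Sections of quasisymmetric spheres}

To apply Theorem~\ref{main} we must pass from the size of sections to the Sobolev regularity of a coordinate. The following lemma does this. It is a local version, for quasisymmetric images, of Kinneberg's lower bound for separating sets~\cite[Theorem 1.2]{Ki}. A direct proof is given below.

\begin{lemma}\label{level}
Let $k\ge2$, let $f\colon\Omega\to\R^n$ be $\eta$-quasisymmetric, and suppose $B=B(a,\sqrt k\abs{a-b})\subset\Omega$. If $\delta=f_j(b)-f_j(a)>0$, then
\[
\Hd^{k-1}\bigl(f(B)\cap\{y_j=t\}\bigr)\ge c\,\delta^{k-1}
\]
for every $t$ in the middle third of $[f_j(a),f_j(b)]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sections}]
Suppose the middle term $I$ in \eqref{slice} is finite. Then
\[
\nu(A)=\sum_{j=1}^{n-k}\int_\R\Hd^{k-1}\bigl(f(A)\cap\{y_j=t\}\bigr)\,dt
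\]
defines a Borel measure of total mass $I$ on $\Sph^k$. The integrands are measurable for compact $A$ \cite[2.10.26]{Fe}, and hence for Borel $A$ by the $\pi$--$\lambda$ theorem, since almost every section of $\Sigma$ has finite measure.

Work in one of the charts used for Theorem~\ref{main}(c). Integrating Lemma~\ref{level} in $t$ and summing over $j\le n-k$, we obtain
\[
\abs{u(x+\xi)-u(x)}^k\le C\nu\bigl(B(x,\sqrt k\abs\xi)\bigr)
\]
for $x\in5Q_0$ and small $\xi$. By Fubini's theorem,
\[
\int_{5Q_0}\abs{u(x+\xi)-u(x)}^k\,dx\le CI\abs\xi^k.
\]
Since $k>1$, it follows that $u\in W^{1,k}(\Sph^k)$ and $\norm{Du}_k^k\le CI$. Now \eqref{Lp2} with $p=k$ and \eqref{BU} give $\int_{Q_0}(s^*)^k\le CI$ in each chart. Thus $f\in W^{1,k}(\Sph^k)$. By \eqref{area} and the discussion after it, $\Hd^k(\Sigma)\le CI$ and $\Sigma$ is rectifiable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{level}]
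After a similarity of the domain, $a=0$ and $b=e_1$. The box $X=[0,1]\times[-1,1]^{k-1}$ lies in $B$. Define $\psi=(\psi_2,\dots,\psi_k)$ on $X$ by
\[
\psi_i(x)=\sgn(x_i)\,\dist\bigl(f(x),f(X\cap\{x_i=0\})\bigr).
\]
Then
\begin{equation}\label{psilip}
\abs{\psi_i(x)-\psi_i(y)}\le2\eta(1)\abs{f(x)-f(y)}.
\end{equation}
This is clear when $x_iy_i\ge0$. Otherwise the segment $[x,y]$ contains a point $z$ with $z_i=0$, and both $\abs{f(x)-f(z)}$ and $\abs{f(y)-f(z)}$ are at most $\eta(1)\abs{f(x)-f(y)}$.

Let $x'=(x_1,0,\dots,0)$, and choose $i\ge2$ with $\abs{x_i}$ maximal. Every $z$ with $z_i=0$ satisfies $\abs{x-x'}\le\sqrt k\abs{x-z}$, so
\begin{equation}\label{axis}
\abs{f(x)-f(x')}\le\eta(\sqrt k)\abs{\psi(x)}.
\end{equation}

Consider $\Psi=(f_j-t,\psi)\colon X\to\R^k$. We claim that $\abs\Psi\ge c\delta$ on $\partial X$. If $x_1\in\{0,1\}$, then $x'\in\{a,b\}$, and \eqref{axis} gives
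\[
\delta/3\le\abs{f_j(x')-t}\le\abs{f_j(x)-t}+\eta(\sqrt k)\abs{\psi(x)}.
\]
On the other faces $\abs{x-x'}\ge1$. There $\abs{f(x)-f(x')}\ge c\diam f(X)\ge c\delta$ by \eqref{diam}, and \eqref{axis} applies again.

The linear homotopy from $\Psi(x)$ to $x-e_1/2$ has no zeros on $\partial X$. Indeed, $\psi_i(x)$ has the same sign as $x_i$, so a zero could occur only at $a$ or $b$. At these points the first components of the two maps are nonzero and have the same sign. Thus $\Psi$ has degree $1$ at every point of the open ball of radius $c\delta$ about $0$, and $\Psi(X)$ contains this ball. In particular, $\psi(X\cap\{f_j=t\})$ contains a $(k-1)$-dimensional open ball of radius $c\delta$. Since $\psi\circ f^{-1}$ is $C$-Lipschitz by \eqref{psilip}, the lemma follows.
\end{proof}

\end{document}
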